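\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Energy exchange between asymmetric kinks and their collective modes in the hyperbolically deformed $\varphi^6$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the `antikink+kink' system in the sinh-deformed $\varphi^6$ model and in the $\varphi^6$ model itself. Starting from the full nonlinear field equation, we prove that the vibrational modes of the pair exchange energy with its translational motion, and we find the law of this exchange for large separations and small amplitudes. The action $J_n$ of each mode is conserved, and the half-separation $a$ moves in the potential $\sum_nJ_n\omega_n(a)-e^{-2a}$. All errors, including radiation, are bounded. As consequences we obtain the critical velocity for reflection without contact, the critical amplitude and the final velocity of separation, and long-lived states in which the modes hold the kinks apart.
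\end{abstract}

\section{Introduction}

A solitary kink of the $\varphi^6$ model has no vibrational mode, yet antikink-kink collisions show escape windows \cite{Dorey,GKL}. Dorey et al.\ \cite{Dorey} attributed them to modes trapped between the two solitons. Simulations and a collective coordinate model support this explanation \cite{Adam1}, and the frequencies have been approximated analytically \cite{Long}. Simulations also show that an excited trapped mode pushes the solitons apart and can balance their attraction \cite{Adam2,Campos}. A balance of this kind was treated by formal perturbation theory in \cite{Adam3}, and an analytical formula for the critical amplitude was asked for in \cite{Campos}.

The deformation procedure \cite{BLM} produces further models with asymmetric kinks \cite{BBG,MSB}. For the sinh-deformed $\varphi^6$ model, Gani and Moradi Marjaneh \cite{GM} reported that the kink has no vibrational modes, observed escape windows, and conjectured an energy exchange with modes of the pair.

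To our knowledge, such an exchange has not been proved for the field equation in any of these models. The closest rigorous results concern kink-antikink pairs at the threshold energy \cite{JKL} and slow kink-kink collisions in the $\varphi^6$ model \cite{Moutinho}. There the motion is governed by the static force, and the rest of the field is estimated as an error.

In this paper we treat the regime in which the trapped modes act on the kinks at least as strongly as the static force. The main result is the theorem of Section~\ref{sec:main}, and its consequences are derived in Section~\ref{sec:cons}. The effective potential is the one suggested by the classical adiabatic approximation. What is new is the proof that the field follows it, although all sum frequencies of the modes lie in the continuous spectrum. The proof uses modulation of the kink position as in \cite{JKL,Moutinho}, and corrections of the type familiar from adiabatic theory \cite{Kato} and from radiation damping \cite{SW}.

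We do not treat the stage of a collision in which the kinks overlap, so we do not prove the existence of the escape windows themselves.

\section{The two models and the `antikink+kink' configuration}

The field obeys
\begin{equation}\label{eq:eom}
\varphi_{tt}-\varphi_{xx}+V'(\varphi)=0 .
\end{equation}
With $s=(1+\tanh y)/2$, the potentials and kinks of the $\varphi^6$ model and of its sinh-deformation are
\begin{align}
V^{(0)}&=\tfrac12\varphi^2(1-\varphi^2)^2, & K^{(0)}(y)&=\sqrt s,\\
V^{(1)}&=\tfrac12\tanh^2\!\varphi\,(1-\sinh^2\!\varphi)^2, & K^{(1)}(y)&=\operatorname{arsinh}\sqrt s .
\end{align}
The kink mass $M=\int K'^2dy$ equals $1/4$ and $\ln2-1/2$, respectively. Everything below holds for both models, so we drop the superscript.

The potential is even, $0<K'\le K\le\min(1,e^y)$, and $K=e^y+O(e^{3y})$ as $y\to-\infty$. The stability potential $U=V''(K)$ tends to $1$ at $-\infty$ and to $4$ at $+\infty$, at the rate $e^{-2|y|}$.

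We study even solutions, that is, we work on $x>0$ with $\varphi_x(0,t)=0$. Energies are therefore counted per kink. We write $\|\cdot\|$ for the $L^2$ norm on the half-line and $\ip fg=\int_0^\infty fg\,dx$, without complex conjugation. For large $a$ put
\begin{equation}
K_\pm=K(\pm x-a),\qquad \Phi=K_++K_-,\qquad Z=\partial_a\Phi,\qquad R=-\Phi_{xx}+V'(\Phi).
\end{equation}
On quantities that depend on $a$, a prime means $\partial_a$. The letters $c,C$ denote positive constants.

We have $R=\int_0^{K_+}\!\int_0^{K_-}V'''(\tau+\tau')\,d\tau'd\tau$. Also $|V'''(\varphi)|\le C|\varphi|$ for bounded $\varphi$, $K_-\le K_+$, and $K_+K_-\le e^{-2a}$. Hence
\begin{equation}\label{eq:R}
\begin{gathered}
|R|+|R'|\le CK_+^2K_-\le Ce^{-2a}e^{-|x-a|},\\
|V''(\Phi)-U(x-a)|+|V'''(\Phi)Z-\partial_aU(x-a)|\le Ce^{-2a}.
\end{gathered}
\end{equation}
Since $Z=-K'(x-a)-K'(-x-a)=-\Phi_x-2K'(-x-a)$ and $\ip R{\Phi_x}=-V(2K(-a))$, we also get
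\begin{equation}\label{eq:force}
\|Z\|^2=M+O(ae^{-2a}),\qquad \ip RZ=2e^{-2a}+O(ae^{-4a}).
\end{equation}
The quantity $\ip RZ$ is the $a$-derivative of the static energy of $\Phi$. This energy is therefore $M-e^{-2a}+O(ae^{-4a})$.

\section{Stability potentials of the kink and of the pair}\label{sec:spec}

\subsection{The solitary kink}

We use the standard factorization. With $b=K''/K'$ and $A=\partial_y-b$,
\[
A^\dagger A=-\partial_y^2+U,\qquad AA^\dagger=-\partial_y^2+P,\qquad P=b^2-b_y .
\]
From $s_y=2s(1-s)$ we find $b^{(0)}=1-3s$ and $b^{(1)}=\frac{1-s}{1+s}-2s$, so that
\begin{equation}
P^{(0)}=1+3s^2,\qquad P^{(1)}=1+\frac{4s^2(1+2s)}{(1+s)^2}.
\end{equation}
In both cases $P>1$. The nonzero eigenvalues of $A^\dagger A$ and $AA^\dagger$ coincide, so there is no level with $0<\omega^2<1$. For $\omega^2\ge1$ no solution decays at $-\infty$. This proves the absence of vibrational modes reported in \cite{GM}. (The function $P$ is also nonconstant and monotone, which by \cite[Theorem 2]{KMMV} implies asymptotic stability of the kink. We shall not need this.)

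Let $h_k$, $|k|<\sqrt3$, be the solution of $-h_{yy}+Uh=(1+k^2)h$ that behaves as $\exp(-\sqrt{3-k^2}\,y)$ at $+\infty$. We need two properties of $h_0$.

Let $\chi$ be the solution of $\chi_{yy}=(P-1)\chi$ that is positive and decaying at $+\infty$. By convexity it is positive and decreasing everywhere, so $\chi\sim-cy$ at $-\infty$. Up to a positive factor, $h_0=A^\dagger\chi$. It follows that $h_0\sim cy$ and $\partial_yh_0\to c>0$ at $-\infty$. Moreover, $\partial_y(A^\dagger\chi/K')=\chi/K'>0$. Thus $h_0$ has exactly one zero, $y_0$.

\subsection{The pair}

Let $L=-\partial_x^2+U(x-a)$ on $x>0$, with the Neumann condition. Its essential spectrum is $[4,\infty)$. By \eqref{eq:R}, it differs by $O(e^{-2a})$ in norm from the even part of the operator with potential $V''(\Phi)$ used in \cite{Dorey,GM}.

For large $a$ and any $f\in H^1(-a,\infty)$ with $f(y_0)=0$, integration by parts gives
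\[
\int_{-a}^\infty\!\big(f_y^2+(U-1)f^2\big)dy=\int_{-a}^\infty\!\Big(f_y-\frac{\partial_yh_0}{h_0}f\Big)^2dy-\frac{\partial_yh_0}{h_0}f^2\Big|_{y=-a}\ge0 .
\]
So $L$ has at most one eigenvalue below $1$. On the other hand, $LZ=R'-(V''(\Phi)-U(x-a))Z$ has norm $O(e^{-2a})$. Hence there is exactly one such eigenvalue, $\lambda_0=O(e^{-2a})$. Its normalized eigenfunction, with a suitable sign, satisfies
\begin{equation}\label{eq:zero}
\|Z-\sqrt M\psi_0\|_{H^2}=O(ae^{-2a}).
\end{equation}

To find the other levels, let $j_k=e^{iky}(1+O(e^{2y}))$ be the Jost solution at $-\infty$, and let $\Delta(k)=j_k\partial_yh_k-h_k\partial_yj_k$. Then
\[
h_k=-k^{-1}\operatorname{Im}\big(\Delta(k)j_{-k}\big).
\]
This shows that $\Delta(k)\ne0$ for $k\neq0$, and we saw above that $\Delta(0)>0$. The phase $\delta(k)=\arg\Delta(k)$ is therefore smooth and odd. The Neumann condition at $y=-a$ reads
\[
\cos\big(ka+\delta(k)\big)=k^{-1}\operatorname{Im}\big[e^{i\delta}\partial_y(j_{-k}-e^{-iky})\big]_{y=-a}.
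\]
The imaginary part on the right is odd in $k$, and its derivatives of order $l$ are $O(a^le^{-2a})$. So the right-hand side and its first two derivatives in $(k,a)$ are $O(e^{-a})$, uniformly on compact subsets of $[0,\sqrt3)$. On such a set $ka+\delta(k)$ increases with $k$ at the rate $a+O(1)$.

Fix $\bar k\in(0,\sqrt3)$ from now on. We conclude that the levels $\omega_n^2=1+k_n^2$ with $0\le k_n\le\bar k$ are given by
\begin{equation}\label{eq:quant}
k_na+\delta(k_n)=\big(n-\tfrac12\big)\pi+O(e^{-a}),\qquad n=1,2,\dots
\end{equation}
For the $\varphi^6$ model this is the rule of \cite{Long}, now with an error bound. Implicit differentiation gives
\begin{equation}\label{eq:omega}
\omega_n'=-\frac{k_n^2}{\omega_n\,(a+\delta'(k_n))}+O(e^{-a}),\qquad |\omega_n''|\le\frac Ca|\omega_n'|,\qquad k_n\ge\frac ca ,
\end{equation}
where $\delta'=d\delta/dk$.

The gaps $\omega_1-1$ and $\omega_{n+1}-\omega_n$ are at least $c/a^2$, and the $a$-derivatives of $L$ are uniformly bounded operators. Hence the real normalized eigenfunctions $\psi_n$, $n\ge0$, and their first two $a$-derivatives are bounded in $H^2$ by a power of $a$. For $n\ge1$ the function $\psi_n$ is a multiple of $h_{k_n}(x-a)$, so $|\psi_n|\le Ce^{-c(x-a)}$ for $x\ge a$.

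\section{Energy exchange between the translational and vibrational modes}\label{sec:main}

For small $\eps,\gamma>0$ define
\begin{equation}
D=\eps^{-\gamma},\qquad a_-=\ln\frac1{D\eps},\qquad I=[a_-,D],\qquad T=\frac{D^6}{\eps}.
\end{equation}
Sums over modes run over all $n\ge1$ with $k_n(a_-)\le\bar k$. There are $O(\ln(1/\eps))$ such modes, and on $I$ they satisfy $\omega_n\le\bar\omega=(1+\bar k^2)^{1/2}<2$. Choose actions $J_n\ge0$ with $\sum_nJ_n=\eps^2$, and put
\begin{equation}\label{eq:H}
W(a)=\sum_nJ_n\omega_n(a)-e^{-2a},\qquad H(a,p)=\tfrac12Mp^2+W(a).
\end{equation}
We represent the field as
\begin{equation}\label{eq:rep}
\begin{aligned}
\varphi&=\Phi+\sum_n\sqrt{2J_n/\omega_n}\,\cos\theta_n\;\psi_n+r_1,\\
\varphi_t&=pZ-\sum_n\sqrt{2J_n\omega_n}\,\sin\theta_n\;\psi_n+r_2 .
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Theorem.} {\itshape There are $\gamma\in(0,1/100]$ and $\eps_0>0$, depending only on $\bar k$, such that the following holds for $\eps<\eps_0$. Let the initial data have the form \eqref{eq:rep} with $a=a_0$ inside $I$, with $p=v_0$, $|v_0|\le D\eps$, and with arbitrary phases. Let the initial remainders $(r_1,r_2)\in H^2\times H^1$ be orthogonal to $\psi_0$, with $\partial_xr_1(0)=0$ and $\|r_1\|_{H^1}+\|r_2\|\le\eps^{5/4}$.

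Then there are $C^1$ functions $a(t)$, $p(t)$ with $a(0)=a_0$ and $|p(0)-v_0|\le\eps^{9/5}$ such that, until $t=T$ or until $a$ reaches an end of $I$, the solution of \eqref{eq:eom} has the form \eqref{eq:rep} with the same $J_n$, with $\dot\theta_n=\omega_n(a)$, and with
\begin{gather}
|\dot a-p|\le\eps^{9/5},\qquad |M\dot p+W'(a)|\le\eps^{11/5},\qquad |H(a,p)-H(a_0,v_0)|\le\eps^{11/5},\label{eq:main}\\
\|r_1\|_{H^1}+\|r_2\|\le\eps^{10/9}.\label{eq:rad}
\end{gather}}

The rest of this section is the proof. We write $\OO(\eps^\beta)$ for a quantity bounded by $CD^C\eps^\beta$, where $C$ depends only on $\bar k$. Functions are measured in $L^2$ unless stated otherwise, and operators in the operator norm on $L^2$. On $I$ we have $e^{-2a}=\OO(\eps^2)$, while the number of modes and the inverse gaps are $\OO(1)$. Only finitely many factors $CD^C$ occur. We choose $\gamma$, and then $\eps_0$, so that each is at most $\eps^{-1/100}$.

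\subsection{Position of the kink}

Define $a(t)$, $v(t)$, $u$ and $w$ by
\[
\varphi=\Phi+u,\qquad \varphi_t=\sqrt M\,v\psi_0+w,\qquad \ip u{\psi_0}=\ip w{\psi_0}=0 .
\]
By \eqref{eq:zero} and the implicit function theorem, this decomposition can be continued while $\|u\|_{H^1}\le\eps^{1/2}$. The conserved energy is
\begin{equation}\label{eq:E}
E=M-e^{-2a}+\tfrac12\big(Mv^2+\|w\|^2+\ip{Lu}u\big)+O\big(ae^{-4a}+e^{-2a}\|u\|_{H^1}+\|u\|_{H^1}^3\big).
\end{equation}
Initially $E-M=\OO(\eps^2)$, and $\ip{Lu}u\ge c\|u\|_{H^1}^2$ by Section~\ref{sec:spec}. Therefore
\begin{equation}
|v|+\|u\|_{H^1}+\|w\|=\OO(\eps),
\end{equation}
and the solution and its decomposition persist as long as $a\in I$. The $H^2\times H^1$ regularity also persists. It justifies the differentiations below, but no bound on this norm is used.

Differentiating $\ip u{\psi_0}=0$ gives $\sqrt Mv=\dot a\,(\ip Z{\psi_0}-\ip u{\psi_0'})$, so $\dot a=v+\OO(\eps^2)$. Let $\Pi$ be the projector orthogonal to $\psi_0$, and put
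\[
Gf=\ip f{\psi_0'}\psi_0-\ip f{\psi_0}\psi_0',\qquad Y=R+\tfrac12V'''(\Phi)u^2 .
\]
By \eqref{eq:R}, equation \eqref{eq:eom} reads $\varphi_{tt}=-Lu-Y+\OO(\eps^3)$. Projecting this equation and $u_t=\varphi_t-\dot aZ$, we get
\begin{align}
\sqrt M\,\dot v&=-\ip Y{\psi_0}+v\ip w{\psi_0'}+\OO(\eps^3),\label{eq:v}\\
u_t&=w-vGu+\OO(\eps^3),\label{eq:u}\\
w_t&=-Lu-vGw-\Pi Y-\sqrt M\,v^2\psi_0'+\OO(\eps^3).\label{eq:w}
\end{align}
The error in \eqref{eq:u} is bounded in $H^1$. Note that $\dot v=\OO(\eps^2)$.

\subsection{Complex amplitude}

Let $\Omega=(L\Pi+1-\Pi)^{1/2}$. Then $\Omega\ge1$, $\Omega\psi_0=\psi_0$ and $\Omega\psi_n=\omega_n\psi_n$. The first two $a$-derivatives of $\Omega^2$ are $\OO(1)$. The same holds for $\Omega$ and $\Omega^{1/2}$, by the formula
\[
(\Omega^{2\beta})'=\frac{\sin\pi\beta}\pi\int_0^\infty\mu^\beta(\Omega^2+\mu)^{-1}(\Omega^2)'(\Omega^2+\mu)^{-1}d\mu,\qquad0<\beta<1,
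\]
and hence for $\Omega^{-1/2}$. Put
\[
z=\frac{\Omega^{1/2}u+i\Omega^{-1/2}w}{\sqrt2},\qquad S=\big((\Omega^{1/2})'-\Omega^{1/2}G\big)\Omega^{-1/2},\qquad S_\pm=\frac{S\pm S^{\mathsf T}}2 .
\]
The operators $S_\pm$ are real, and they and their $a$-derivatives are $\OO(1)$.

Since $G^{\mathsf T}=-G$, the terms linear in $v$ contribute $vS\Omega^{1/2}u$ to $\partial_t(\Omega^{1/2}u)$ and $-vS^{\mathsf T}\Omega^{-1/2}w$ to $\partial_t(\Omega^{-1/2}w)$. So \eqref{eq:u} and \eqref{eq:w} become
\begin{equation}\label{eq:z}
z_t=-i\Omega z+v(S_-z+S_+\bar z)-if_0-iv^2f_1-iB(z+\bar z,z+\bar z)+\OO(\eps^3).
\end{equation}
Here $f_0=\Omega^{-1/2}\Pi R/\sqrt2$, $f_1=\sqrt{M/2}\,\Omega^{-1/2}\psi_0'$, and
\[
B(f,g)=2^{-5/2}\,\Omega^{-1/2}\Pi\big[V'''(\Phi)\,(\Omega^{-1/2}\Pi f)(\Omega^{-1/2}\Pi g)\big].
\]
By interpolation between $L^2$ and $H^1$, the operator $\Omega^{-1/2}$ maps $L^2$ into $H^{1/2}\subset L^4$ uniformly in $a$. Hence $\|B(f,g)\|\le C\|f\|\|g\|$. The operators $B_n=B(\psi_n,\cdot)$ are real and symmetric, and $B_n,B_n'=\OO(1)$.

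\subsection{Approximate solution}

Let $\alpha_n=\sqrt{J_n}\,e^{-i\theta_n}$ with $\dot\theta_n=\omega_n(a(t))$, and let $z_1=\sum_n\alpha_n\psi_n$. Substitution of $z_1$ into \eqref{eq:z} leaves, up to $\OO(\eps^3)$, the source
\[
F=v\sum_n\big[\alpha_n(S_-\psi_n-\psi_n')+\bar\alpha_nS_+\psi_n\big]-if_0-iv^2f_1-iB(z_1+\bar z_1,z_1+\bar z_1).
\]
It has the form $F=\sum_mmF_m(a)$ with $F_m,F_m'=\OO(1)$. The scalar monomials $m$ are $\OO(\eps^2)$ and obey $\dot m=-i\nu_mm+\OO(\eps^3)$, with the following frequencies:
\[
\begin{array}{c|cccccc}
m&\eps^2,\ v^2&v\bar\alpha_n&\bar\alpha_n\bar\alpha_l&\alpha_n\bar\alpha_l&v\alpha_n&\alpha_n\alpha_l\\ \hline
\nu_m&0&-\omega_n&-\omega_n-\omega_l&\omega_n-\omega_l&\omega_n&\omega_n+\omega_l
\end{array}
\]
We cancel $F$ by a correction $z_2=\sum_mmg_m(a)$. This requires $i(\Omega-\nu_m)g_m=F_m$.

In the first four columns $\nu_m\le\bar\omega-1<1$, so $\Omega-\nu_m$ is invertible. In the fifth column $F_m=S_-\psi_n-\psi_n'$ is orthogonal to $\psi_n$, and we invert $\Omega-\omega_n$ on the complement of $\psi_n$. In all these cases $g_m,g_m'=\OO(1)$.

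In the last column $\nu=\omega_n+\omega_l$ lies in the continuous spectrum. Here we take
\[
g_m=-i(\Omega-\nu-i\kappa)^{-1}F_m,\qquad\kappa=\eps^{1/2},
\]
so that $i(\Omega-\nu)g_m=F_m-\kappa g_m$. We claim that
\begin{equation}\label{eq:g}
g_m=\OO(\kappa^{-1/2}),\qquad g_m'=\OO(\kappa^{-3/2}).
\end{equation}
The second bound follows from the first by differentiating the resolvent, whose norm is at most $1/\kappa$.

To prove the first bound, note that $F_m$ is a bounded multiple of $\Omega^{-1/2}\Pi f$, where $f=V'''(\Phi)\psi_n\psi_l$ and $\|f\|_{L^1}\le C$. Let $\eta$ solve the initial value problem
\[
-\eta_{xx}+(U(x-a)-\nu^2)\eta=f,\qquad\eta(0)=\eta_x(0)=0 .
\]
On $x\le a$ the homogeneous equation is an integrable perturbation of an oscillator with wave number $\sqrt{\nu^2-1}\in[\sqrt3,\sqrt{15}]$, so its transfer matrices are uniformly bounded. On $x\ge a$ the wave number is $q=\sqrt{\nu^2-4}\ge c/D$. The two Jost solutions at $+\infty$ and their derivatives are bounded there uniformly in $q$, because $\int_0^\infty(1+y)|U-4|\,dy<\infty$. Their Wronskian has modulus $2q$, so the transfer matrices are at most $C/q$. Variation of constants now gives $\sup(|\eta|+|\eta_x|)=\OO(1)$.

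Let $\tilde\eta=\sigma(\kappa x)\eta$, where $\sigma$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Since $f$ decays exponentially for $x>a$ and $1/\kappa\ge2a$, we have
\[
f=(L-\nu^2)\tilde\eta+\tilde f,\qquad \|\tilde\eta\|_{H^1}=\OO(\kappa^{-1/2}),\qquad\tilde f=\OO(\kappa^{1/2}).
\]
The identity $\Pi(L-\nu^2)=(\Omega-\nu)(\Omega+\nu)\Pi$ then yields
\[
\|g_m\|\le C\|\Omega^{-1/2}(\Omega+\nu)\Pi\tilde\eta\|+C\kappa^{-1}\|\tilde f\|=\OO(\kappa^{-1/2}),
\]
which proves \eqref{eq:g}. Altogether,
\begin{equation}\label{eq:z2}
z_2=\OO(\eps^{7/4}),\qquad \partial_tz_2+i\Omega z_2-F=\OO(\eps^2\kappa^{1/2}+\eps^3\kappa^{-3/2})=\OO(\eps^{9/4}).
\end{equation}

\subsection{The remainder}

Let $\xi=z-z_1-z_2$. Initially $\xi=\OO(\eps^{5/4})$. As long as $\|\xi\|\le\eps^{9/8}$, equations \eqref{eq:z} and \eqref{eq:z2} give
\begin{equation}\label{eq:xi}
\xi_t=-i\Omega\xi+v(S_-\xi+S_+\bar\xi)-2i\sum_n(\alpha_n+\bar\alpha_n)B_n(\xi+\bar\xi)+\OO(\eps^{9/4}).
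\end{equation}
A direct Gronwall estimate is useless here, because the coefficients are of order $\eps$ and $\eps T\gg1$. We use instead the fact that $\|\xi\|^2$ counts mesons. The linear terms change this number only by creating or annihilating pairs. A pair has frequency at least $2$, whereas the coefficients oscillate with frequencies at most $\bar\omega<2$.

Indeed, $S_-$ is antisymmetric and $B_n$ is symmetric, so
\begin{equation}\label{eq:N}
\frac d{dt}\|\xi\|^2=\operatorname{Re}\sum_{m\in\{v,\alpha_n,\bar\alpha_n\}}m\ip\xi{C_m\xi}+\OO(\eps^{9/4})\|\xi\|,
\end{equation}
where $C_v=2S_+$ and $C_{\alpha_n}=C_{\bar\alpha_n}=4iB_n$. These linear monomials obey $\dot m=-i\nu_mm+\OO(\eps^2)$ with $\nu_m=0,\omega_n,-\omega_n$. Define
\[
X_m=\int_0^\infty e^{-\nu_m\tau}\,e^{-\tau\Omega}C_me^{-\tau\Omega}\,d\tau .
\]
We have $\|e^{-\tau\Omega}\|\le e^{-\tau}$, $\|(e^{-\tau\Omega})'\|\le\tau e^{-\tau}\|\Omega'\|$ and $2+\nu_m\ge2-\bar\omega>0$. Hence $X_m,X_m'=\OO(1)$, and
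\[
\Omega X_m+X_m\Omega+\nu_mX_m=C_m
\]
as bilinear forms on the domain of $\Omega$. By \eqref{eq:xi},
\[
\frac d{dt}\big(im\ip\xi{X_m\xi}\big)=m\ip\xi{C_m\xi}+\OO(\eps^2)\|\xi\|^2+\OO(\eps^{13/4})\|\xi\| .
\]

Now put $\mathcal N=\|\xi\|^2-\operatorname{Re}\sum_mim\ip\xi{X_m\xi}$. Then $\mathcal N=(1+\OO(\eps))\|\xi\|^2$. The sum in \eqref{eq:N} cancels, leaving $\dot{\mathcal N}=\OO(\eps^{9/4})\sqrt{\mathcal N}$. For $t\le T$ this gives
\begin{equation}\label{eq:xib}
\xi=\OO(\eps^{5/4}).
\end{equation}
This improves the assumed bound $\|\xi\|\le\eps^{9/8}$. By continuity, \eqref{eq:xib} holds on the whole time interval of the theorem.

\subsection{The force and the radiated energy}

By \eqref{eq:z2} and \eqref{eq:xib}, $\zeta=z-z_1=\OO(\eps^{5/4})$. In \eqref{eq:v} we have
\[
u=\frac{\Omega^{-1/2}(z+\bar z)}{\sqrt2},\qquad \ip w{\psi_0'}=\frac{\ip{z-\bar z}{\Omega^{1/2}\psi_0'}}{i\sqrt2}.
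\]
We may therefore replace $z$ by $z_1$ at a cost $\OO(\eps^{9/4})$. Using \eqref{eq:zero} we obtain
\[
M\dot v=-\ip RZ-\sum_n\frac{J_n}{2\omega_n}\ip{V'''(\Phi)Z}{\psi_n^2}+{\sum_m}^{*}m\,c_m(a)+\OO(\eps^{9/4}).
\]
The starred sum is real and runs over the quadratic monomials of the table with $\nu_m\ne0$. For these $|\nu_m|\ge c/D^2$ and $c_m,c_m'=\OO(1)$.

By \eqref{eq:R} and the Hellmann--Feynman formula, $\ip{V'''(\Phi)Z}{\psi_n^2}=2\omega_n\omega_n'+\OO(\eps^2)$. Together with \eqref{eq:force}, this shows that the first two terms equal $-W'(a)+\OO(\eps^4)$. The oscillating terms are removed by the real variable
\[
p=v-\frac1M{\sum_m}^{*}\frac{i\,m\,c_m}{\nu_m}=v+\OO(\eps^2).
\]
Thus $\dot a=p+\OO(\eps^2)$ and $M\dot p+W'=\OO(\eps^{9/4})$. It follows that
\[
\dot H=p\,(M\dot p+W')+W'(\dot a-p)=\OO(\eps^{13/4}),
\]
so $H$ changes by $\OO(\eps^{9/4})$ up to time $T$. Since $p(0)=v_0+\OO(\eps^2)$, this proves \eqref{eq:main}.

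Finally,
\[
\tfrac12\big(\|w\|^2+\ip{Lu}u\big)=\|\Omega^{1/2}z\|^2=\sum_nJ_n\omega_n+\|\Omega^{1/2}\zeta\|^2+\OO(\eps^{9/4}).
\]
Hence \eqref{eq:E} reads $E-M=H+\|\Omega^{1/2}\zeta\|^2+\OO(\eps^{9/4})$. Comparing times $0$ and $t$ gives $\|\Omega^{1/2}\zeta\|^2=\OO(\eps^{9/4})$. Since $\|r_1\|_{H^1}+\|r_2\|\le C\|\Omega^{1/2}\zeta\|+\OO(\eps^2)$, we obtain \eqref{eq:rad}. The theorem is proved.

\section{Reflection, separation and balance of the pair}\label{sec:cons}

\subsection{The barrier}

Write $W'=2e^{-2a}-Q$, where $Q=-\sum_nJ_n\omega_n'$ is the pressure of the modes. By \eqref{eq:omega},
\[
c\eps^2a^{-3}\le Q\le C\eps^2a^{-1},\qquad \big(\ln(e^{2a}Q)\big)'=2+O(1/a).
\]
The function $e^{2a}Q$ is less than $2$ at $a_-$ and greater than $2$ at $D$. So $W$ has exactly one critical point $a_*$ in $I$, and it is a maximum. We write $W_*=W(a_*)$. The same bounds give $a_*=\ln(1/\eps)+O(\ln\ln(1/\eps))$ and
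\begin{equation}\label{eq:W}
|W'(a)|\ge c\eps^2\,\frac{\min(1,|a-a_*|)}{\max(a,a_*)^3}\ \text{ on } I,\qquad |W''(a)|\le C\eps^2\ \text{ for }|a-a_*|\le1 .
\end{equation}
Let $H_0=H(a_0,v_0)$. The solutions described by the theorem behave as follows.

\medskip
(a) \emph{If $H_0\le W_*-\eps^2/D^2$, then $a(t)$ never reaches $a_*$. Before time $T$ it arrives at the end of $I$ that lies on its own side of $a_*$.}

Indeed, \eqref{eq:main} gives $W(a)\le W_*-\eps^2/(2D^2)$. By \eqref{eq:W}, $|a-a_*|\ge c/D$. So $\dot p$ has the sign of $a-a_*$, and $|\dot p|\ge c\eps^2/D^4$. If $a$ stayed in $I$ until $T$, it would move by at least $cD^8-3D^7>D$, which is impossible.

\medskip
(b) \emph{If $H_0\ge W_*+\eps^2/D^2$, then $a(t)$ moves monotonically in the direction of $v_0$ and reaches an end of $I$ before time $T$.}

In this case \eqref{eq:main} gives $|p|\ge c\eps/D$ throughout. Then $\dot a$ obeys a bound of the same form, and the exit time is at most $CD^2/\eps$.

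\medskip
(c) \emph{Let $a_0=a_*$ and let the initial remainders vanish. For any phases there is $v_0\in(-\eps,\eps)$ such that $|a(t)-a_*|\le1/D$ for all $0\le t\le T$.}

Here $H_0\ge W_*$. At $|a-a_*|=1/D$, equations \eqref{eq:main} and \eqref{eq:W} give $|\dot a|\ge c\eps D^{-5/2}$, so every exit from this neighbourhood is transversal. Consider the two sets of $v_0\in[-\eps,\eps]$ for which the first exit occurs at some $t<T$, to the right and to the left respectively. They are disjoint, and they are open by continuous dependence on the data. By (b) they contain $\eps$ and $-\eps$. Hence they cannot cover the interval.

\medskip
Statement (c) establishes, for small amplitudes, the balanced states seen numerically in the $\varphi^6$ model \cite{Adam1,Adam2}. The instability time of the barrier is of order $e^{a_*}\le C\eps^{-1}\ln^{3/2}(1/\eps)$, and $T$ exceeds it by a power of $1/\eps$.

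\subsection{Final velocity and critical values}

For $a\ge D/2$, equation \eqref{eq:quant} gives $W(a)=\eps^2+O(\eps^2/D)$. So when the pair reaches $a=D$, the kinetic energy of each kink is
\begin{equation}\label{eq:final}
\tfrac12Mp^2=\tfrac12Mv_0^2-e^{-2a_0}+\sum_nJ_n\big(\omega_n(a_0)-1\big)+O(\eps^2/D).
\end{equation}
Thus the $n$th mode gives the fraction $1-1/\omega_n(a_0)$ of its energy to the translational motion. For the highest modes allowed in the theorem this fraction stays of order one as $\eps\to0$.

Define $v_*>0$ by $\frac12Mv_*^2=W_*-\eps^2$. Since $2e^{-2a_*}=Q(a_*)$, equation \eqref{eq:omega} gives
\[
\tfrac12Mv_*^2=\big(1+O(1/a_*)\big)\sum_nJ_n\big(\omega_n(a_*)-1\big)\gg\eps^2/D .
\]
If only one mode with a fixed number $n$ is excited, then
\begin{equation}\label{eq:vc}
v_*=\big(1+o(1)\big)\,\frac{(n-\frac12)\,\pi\,\eps}{\sqrt M\,\ln(1/\eps)},\qquad\eps\to0 .
\end{equation}
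Take an incoming pair with $a_0\ge D/2$ and $v_0=-\lambda v_*$, where $\lambda>0$ is fixed and $\eps$ is small. By (a) and (b), it is reflected without contact if $\lambda<1$, and it crosses the barrier if $\lambda>1$.

Conversely, a pair that starts at $a_0\le a_*$ and reaches $D$ within the time interval of the theorem must pass $a_*$. Hence $H_0\ge W_*-\eps^{11/5}$, and its speed at $D$ is at least $(1-o(1))v_*$. A pair with given actions therefore cannot come out of the barrier arbitrarily slowly.

Lastly, consider the data $\varphi=\Phi+\mathcal A\psi_n$, $\varphi_t=0$ at $a=a_0$, with $n$ fixed. Here $\eps^2=\omega_n\mathcal A^2/2$. Put
\begin{equation}\label{eq:Ac}
\mathcal A_c=\frac{2e^{-a_0}}{k_n}\sqrt{a_0+\delta'(k_n)} ,
\end{equation}
and let $\mathcal A=\lambda\mathcal A_c$ with fixed positive $\lambda\ne1$. As $a_0\to\infty$, equation \eqref{eq:omega} gives $e^{2a_0}Q(a_0)\to2\lambda^2$, so $a_0-a_*\to\ln\lambda$. By \eqref{eq:W}, $W_*-H_0\ge c\eps^2a_0^{-3}$, and (a) applies. The pair separates to $D$ if $\lambda>1$ and falls to $a_-$ if $\lambda<1$. This determines the critical amplitude asked for in \cite{Campos}, at large separation, for the two models considered here. The long-range models studied in that paper are not covered.

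\section{Conclusion}

We have proved that in the sinh-deformed $\varphi^6$ model, and in the $\varphi^6$ model, the `antikink+kink' system has the vibrational modes \eqref{eq:quant} although the solitary kink has none, and that these modes exchange energy with the translational motion according to \eqref{eq:H}. The result holds for the full field equation. The exchanged energy can be of order $\eps^2$, while the radiated energy is $O(\eps^{20/9})$. It yields the energy balance \eqref{eq:final}, the critical velocity \eqref{eq:vc} and the critical amplitude \eqref{eq:Ac}.

The result is asymptotic: it concerns even solutions, small $\eps$, half-separations in $I$ and times up to $T$, and we have not computed $\gamma$ or $\eps_0$. A proof of the escape windows would also require the change of the actions and phases during the overlap of the kinks. This remains open.

\end{document}
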